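\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\newtheorem{example}[theo]{Example}
\newcommand{\E}[1]{\mathbb{E}\left\{#1\right\}}
\newcommand{\pk}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\oX}{\overline{X}}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title{Extremes of Gaussian Processes with Arbitrary Variance and Trend}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract}: We find the exact asymptotics of $\pk{\sup_t(X_u(t)+g_u(t))>M_u}$ for threshold-dependent Gaussian processes and fields, with no regularity assumption on the variance, the trend or the index set. One formula replaces the three classical regimes. If the canonical metric is doubling and $m$ is the lowest standardized level, the relative error is $O(m^{-2}\log m)$, and this order is attained. We also prove that the asymptotics for all boundaries is determined by the local behaviour of the correlation if and only if the canonical metric is doubling. Applications include a rate and a second term in Pickands' theorem.

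{\bf Key Words:} Extremes; Gaussian processes; Pickands constant; Piterbarg constant; doubling metric; rate of convergence.

{\bf AMS Classification:} Primary 60G15; secondary 60G70

\section{Introduction}

Let $X_u(t),t\in E_u$, $u>0$, be centered Gaussian processes with standard deviations $\sigma_u>0$ and correlation functions $r_u$, and let $g_u$ be real functions. Many ruin and overflow probabilities have the form
\begin{equation}\label{pu}
p(u)=\pk{\sup_{t\in E_u}(X_u(t)+g_u(t))>M_u}.
\end{equation}
Set
\[
\oX_u=\frac{X_u}{\sigma_u},\qquad b_u=\frac{M_u-g_u}{\sigma_u},\qquad m_u=\inf_{t\in E_u}b_u(t).
\]
Then $p(u)$ is the probability that $\oX_u$ crosses the boundary $b_u$. We assume throughout that $m_u\to\infty$, and write $\Psi=1-\Phi$ for the standard normal tail.

For a fixed process whose variance and correlation behave locally like powers, the asymptotics of \eqref{pu} is classical \cite{Pic,PP,Pit}. Bai, D\c{e}bicki, Hashorva and Ji \cite[Theorems 2.2, 2.4]{BDHJ} allowed the process to depend on $u$. They absorb the trend into $\sigma_u$, take $M_u\sim u$, and assume that near a point $t_u$ with $\sigma_u(t_u)=1$
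\[
u^2\Big(\frac1{\sigma_u(t_u+t)}-1\Big)\approx f(u^\lambda t),\qquad 1-r_u(s,t)\sim\rho^2(|t-s|),
\]
where $f$ is a fixed continuous function of polynomial growth and $\rho$ is regularly varying (their {\bf A1}--{\bf A3}). Further from $t_u$ they use a gap condition on $\sigma_u$ ({\bf A4}) and a H\"older condition on $\oX_u$ ({\bf A5}). There are three regimes, in which $p(u)/\Psi(M_u)$ is described by a Pickands constant times $\int e^{-f}$, by a Piterbarg constant, or by $\sup e^{-f}$.

Other work has widened the class of admissible variances. Regularly varying ones are treated in \cite{DHL}. For a fixed process or field with a unique point of maximal variance, the papers \cite{HKP,KP} ask that the rescaled variance loss have a limit in $[0,\infty]$. Novikov \cite{Nov} recently showed that a product term in the variance of a field creates further regimes. High boundaries with some regularity are studied in \cite{Cuz,Hus}. All these results restrict the shape of $b_u$.

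We remove such restrictions. If only the correlation assumption is kept, and $q_u$ is chosen with $\rho(q_u)\sim1/m_u$, then for \emph{every} family of boundaries
\begin{equation}\label{intro}
p(u)\sim\E{\sup_{t\in E_u/q_u}\Psi(b_u(q_ut))\,e^{\sqrt2B_\alpha(t)-|t|^\alpha}},
\end{equation}
where $\alpha$ is the index of $\rho^2$ and $B_\alpha$ is a fractional Brownian motion (fBm) with $\Var(B_\alpha(t)-B_\alpha(s))=|t-s|^\alpha$. This is Corollary \ref{cor}. It comes from results that need neither regular variation nor a Euclidean index set. Theorem \ref{T1} gives the asymptotics under a condition weaker than {\bf A5} alone. Theorem \ref{T2} gives a non-asymptotic error bound of the exact order. Theorem \ref{T3} replaces $\oX_u$ by a local model, and Theorem \ref{T4} characterizes the fields for which local information suffices.

The closest earlier result to Theorem \ref{T1} is due to Lifshits \cite{Lif}, who expressed the tail of the supremum of one fixed centered Gaussian process through its Laplace transform. Theorem \ref{T1} is a version of his idea that is uniform in the process and the boundary. The functional in \eqref{intro} is the exponent function of a Brown--Resnick process \cite{KSH}. For constant boundaries it is a multiple of the Wills functional \cite{Vit,Mou}, whose logarithm is determined up to constant factors in \cite{Mou}. The main new step here is Lemma \ref{stab}, which shows that in doubling spaces this functional is Lipschitz in the metric, in relative terms and uniformly in the boundary.

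Section 2 states the main results and Section 3 gives applications. The proofs are in Section 4, except for those of the remarks and examples, which are in the Appendix.

\section{Main Results}

For a centered Gaussian field $W$ on a set $E$ and a weight $w:E\to[0,\infty)$, define
\[
d_W(s,t)=\sqrt{\Var(W(s)-W(t))},\qquad \cP_W(w)=\E{\sup_{t\in E}w(t)e^{W(t)-\frac12\Var W(t)}}.
\]
For a centered field $X$ with unit variance and $b:E\to(0,\infty]$, let $p(X,b)=\pk{\exists t:X(t)>b(t)}$. Both $\cP_W(w)$ and $p(X,b)$ are understood as suprema over finite subsets of $E$. For a continuous field on a separable metric space this is the usual meaning, whatever $w$ and $b$ are, because their graphs are separable.

Our first assumption does not involve the shape of $b_u$.

\medskip\noindent{\bf B1}: $\kappa_u:=\cP_{m_u\oX_u}(1)$ satisfies $\log\kappa_u=o(m_u)$.

\begin{theo}\label{T1}
If {\bf B1} holds, then $p(u)\sim\cP_{m_u\oX_u}(\Psi(b_u))$ as $u\to\infty$.
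\end{theo}

\begin{remark}\label{R1}
i) If $E_u\subset[-T,T]^n$ and $1-r_u(s,t)\le G|t-s|^\varsigma$ for some $G,\varsigma>0$, which is {\bf A5}, then $\kappa_u$ grows at most polynomially in $m_u$. Condition {\bf B1} also holds if $\oX_u$ is any fixed continuous field on a compact metric space.

ii) Theorem \ref{T1} is false if $o(m_u)$ is replaced by $O(m_u)$ in {\bf B1}.
\end{remark}

Call a pseudometric \emph{$D$-doubling} if, for all $0<\ve\le\eta$, every ball of radius $\eta$ contains at most $(2\eta/\ve)^D$ points at mutual distances at least $\ve$. The property passes to subsets and to multiples of the metric. It also passes to bi-Lipschitz equivalent metrics, with a different $D$. A metric is \emph{doubling} if it is $D$-doubling for some $D$; it suffices that the number of points above be bounded for $\ve=\eta/2$.

\begin{theo}\label{T2}
Let $X$ be a centered Gaussian field with unit variance such that $d_X$ is $D$-doubling. Let $b$ be any boundary with $m=\inf b<\infty$, and set $w=\Psi(b)$ and $f=m(b-m)$.

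i) There are $m_0,C,C'$, depending only on $D$, such that for $m\ge m_0$
\begin{equation}\label{rate}
|p(X,b)-\cP_{mX}(w)|\le\frac{C}{m^2}\,\cP_{mX}((1+f)w)\le C'\,\frac{\log m}{m^2}\,\cP_{mX}(w).
\end{equation}

ii) If $W$ is a centered Gaussian field with $K^{-1}d_X\le d_W\le Kd_X$, then
\[
|\cP_{mW}(w)-\cP_{mX}(w)|\le C(D,K)\,\omega(m)\,\cP_{mX}(w),\qquad
\omega(m)=\sup_{d_X(s,t)>0}\left|\frac{d_W^2(s,t)}{d_X^2(s,t)}-1\right|e^{-md_X(s,t)}.
\]
\end{theo}

\begin{remark}\label{R2}
For constant boundaries the relative error in \eqref{rate} is $O(m^{-2})$. Neither this order nor the general order $m^{-2}\log m$ can be improved for the approximation $\cP_{mX}(w)$. For smooth fields the Rice method gives different and more accurate approximations, see \cite{AW}.
\end{remark}

If no rate is needed, the local model only has to match $m_u\oX_u$ at bounded distances.

\begin{theo}\label{T3}
Let $W_u$ be centered Gaussian fields on $E_u$. Suppose that $d_u=m_ud_{\oX_u}$ and $d_u'=d_{W_u}$ are $D$-doubling for some $D$ and all large $u$, and that for every $R>0$
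\begin{equation}\label{tangent}
\sup\big\{|d_u(s,t)-d_u'(s,t)|:\ \min(d_u(s,t),d'_u(s,t))\le R\big\}\to0 .
\end{equation}
Then $p(u)\sim\cP_{W_u}(\Psi(b_u))$ as $u\to\infty$.
\end{theo}

For Euclidean index sets we use the following assumption.

\medskip\noindent{\bf B2}: $E_u\subset[-T,T]^n$, and for some $\rho$ regularly varying at $0$ with index $\alpha/2\in(0,1]$
\[
\lim_{\delta\downarrow0}\limsup_{u\to\infty}\sup_{0<|t-s|\le\delta}\left|\frac{1-r_u(s,t)}{\rho^2(|t-s|)}-1\right|=0,
\qquad\limsup_{u\to\infty}\sup_{|t-s|\ge\delta}r_u(s,t)<1\quad\text{for all }\delta>0 .
\]

\begin{cor}\label{cor}
If {\bf B2} holds, $q_u\to0$ and $m_u\rho(q_u)\to1$, then \eqref{intro} holds.
\end{cor}

\begin{remark}\label{R3}
Corollary \ref{cor} covers the setting of \cite[Theorems 2.2, 2.4]{BDHJ}. The interval $t_u+\Delta(u)$ in the first of these has vanishing length, so after a translation {\bf A3} implies {\bf B2}. In the second, {\bf A4} and {\bf A5} make the rest of $[0,T]$ negligible, by Remark \ref{R1} and \eqref{chern} below. On the interval itself we need no point $t_u$, no profile $f$ and no scale $u^\lambda$. Theorem \ref{T3} applies equally to anisotropic fields such as those of \cite{Nov}.
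\end{remark}

The doubling condition cannot be dropped. Call two centered fields $X,X'$ on $E$ with unit variance \emph{locally equivalent} if for every $\ve>0$ there is $\delta>0$ such that $|d_{X'}-d_X|\le\ve d_X$ whenever $\min(d_X,d_{X'})\le\delta$.

\begin{theo}\label{T4}
Let $X$ be a centered Gaussian field with unit variance such that $(E,d_X)$ is totally bounded. Then $d_X$ is doubling if and only if every Gaussian field $X'$ locally equivalent to $X$ satisfies
\[
\lim_{m\to\infty}\ \sup_{b:\ \inf b=m}\left|\frac{p(X',b)}{p(X,b)}-1\right|=0 .
\]
\end{theo}

\section{Applications}

In this section $n=1$ and $\cP=\cP_{\sqrt2B_\alpha}$. Let $\cH_\alpha[0,S]=\cP(\II_{[0,S]})$, and let $\cH_\alpha=\lim_{S\to\infty}\cH_\alpha[0,S]/S$ be the Pickands constant. Put $w_u(t)=\Psi(b_u(q_ut))$ on $E_u/q_u$ and $w_u=0$ elsewhere, so that \eqref{intro} reads $p(u)\sim\cP(w_u)$.

\subsection{Irregular variance and trend}
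The next result gives a condition under which $\cP(w_u)$ reduces to an integral.

\begin{prop}\label{P1}
Assume {\bf B2}, and let $J_u(L)=\int_\R\sup_{|s-t|<L/2}w_u(s)\,dt$. If $J_u(L)\sim J_u(1)$ for every $L>0$, then $p(u)\sim\cH_\alpha J_u(1)$.
\end{prop}

In the following two examples, $X$ is a centered stationary Gaussian process with unit variance, $1-r(t)\sim|t|^\alpha$ as $t\to0$, and $r<1$ on $(0,1]$.

\begin{example}\label{E1}
Let $1/\sigma(t)=1+t^\beta(2+\sin t^{-k})$ and $\sigma(0)=1$, where $\beta>\alpha$ and $k+1>\beta/\alpha$. Then
\[
\pk{\sup_{t\in[0,1]}\sigma(t)X(t)>u}\sim\cH_\alpha\Gamma(1+1/\beta)\,u^{2/\alpha-2/\beta}\Psi(u).
\]
The expression $\cH_\alpha u^{2/\alpha}\int_0^1\Psi(u/\sigma(t))dt$ is asymptotically smaller, by the factor $\frac1{2\pi}\int_0^{2\pi}(2+\sin y)^{-1/\beta}dy$. Thus the relation $1-\sigma=o(1-r)$, which describes the stationary-like case of \cite{HKP}, does not by itself imply the usual integral formula.
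\end{example}

\begin{example}\label{E2}
Let $\mathcal C$ be the middle-third Cantor set and $\theta=\log2/\log3$. There is a function $\Pi$, bounded away from $0$ and $\infty$, with $\Pi(3S)=\Pi(S)$ and
\[
\pk{\sup_{t\in\mathcal C}X(t)>u}\sim\Pi(u^{2/\alpha})\,u^{2\theta/\alpha}\Psi(u).
\]
\end{example}

\subsection{The remainder in Pickands' theorem}
Define
\[
c_\alpha=\E{\min\Big(\sup_{t\le0}e^{\sqrt2B_\alpha(t)-|t|^\alpha},\ \sup_{t\ge0}e^{\sqrt2B_\alpha(t)-|t|^\alpha}\Big)}.
\]

\begin{prop}\label{P2}
Let $X$ be a centered stationary Gaussian process with unit variance. Suppose that $r<1$ on $(0,T]$ and $1-r(t)=|t|^\alpha(1+O(|t|^\gamma))$ as $t\to0$, with $\gamma>0$. Then $c_\alpha\in[1,\infty)$ and
\[
\pk{\sup_{t\in[0,T]}X(t)>u}=\big(\cH_\alpha Tu^{2/\alpha}+c_\alpha\big)\Psi(u)\big(1+O(u^{-2}+u^{-2\gamma/\alpha})\big).
\]
\end{prop}

The term $c_\alpha$ dominates the error when $\alpha>1$ and $\gamma>1$, for instance if $r(t)=e^{-|t|^\alpha}$ with $1<\alpha\le2$.

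\subsection{First passage time}
Let $\tau_u=\inf\{t\in E_u:X_u(t)+g_u(t)>M_u\}$, where $X_u$ has continuous paths.

\begin{prop}\label{P3}
If {\bf B2} holds, then
\[
\sup_{x\in\R}\left|\pk{\tau_u<q_ux\mid\tau_u<\infty}-\frac{\cP(w_u\II_{(-\infty,x)})}{\cP(w_u)}\right|\to0,\qquad u\to\infty.
\]
\end{prop}

\section{Proofs}

Unless stated otherwise $E$ is finite, and points of zero weight are deleted. The positive constants $C,c$ may change from line to line, and in the lemmas they depend only on $D$ and $K$. Given $W$ and $w$, write
\[
v_t=\Var W(t),\qquad e_t=e^{W(t)-v_t/2},\qquad Y_t=w(t)e_t,\qquad e_A=\max_{t\in A}e_t,\qquad Y_A=\max_{t\in A}Y_t,
\]
with $Y_\emptyset=0$. Closed balls for $d_W$ are denoted by $B(t,\eta)$. The functional $\cP_W$ is monotone and sublinear. We use four standard facts.

(a) Let $H\ge0$ be positively homogeneous of degree one, and let $o\in E$. Then $\E{H((e_t)_{t\in E})}$ is unchanged if $W$ is replaced by $W-W(o)$. This follows from the change of measure with density $e_o$; see \cite{KSH}. Hence such expectations depend only on $d_W$.

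(b) Let $W,W'$ be independent, and form $Y$ from $W^h=\sqrt{1-h}\,W+\sqrt h\,W'$. For $\beta>1$ and $s,t\in A$ set
\[
F_A=\Big(\sum_{s\in A}Y_s^\beta\Big)^{1/\beta},\qquad \mu_s^A=(Y_s/F_A)^\beta,\qquad Q^A_{st}=F_A\mu^A_s\mu^A_t=F_A^{1-2\beta}Y_s^\beta Y_t^\beta ,
\]
and let $Q^A_{st}=0$ unless $s,t\in A$. In the variables $\log Y_s$ we have $\partial_sF_A=F_A\mu_s^A$ and $\partial_s\partial_tF_A=\beta F_A\mu_s^A\II_{\{s=t\}}-(\beta-1)Q^A_{st}$. Gaussian interpolation, as in \cite{Kah,Cha}, therefore gives
\begin{equation}\label{interp}
\frac{d}{dh}\E{F_A}=\frac{\beta-1}{4}\sum_{s,t}\big(d_{W'}^2-d_W^2\big)(s,t)\,\E{Q^A_{st}} .
\end{equation}
Letting $\beta\to\infty$ shows that $\cP_W(w)$ increases with $d_W$; compare \cite{Mou}.

(c) If $d_W$ is $D$-doubling and $\xi=\max_{t\in B(o,\eta)}|W(t)-W(o)|$, then Dudley's entropy bound and the Borell--TIS inequality \cite{AT} give $\pk{\xi>C\eta+x}\le2e^{-x^2/(2\eta^2)}$ for $x\geq0$. For any $X$ with unit variance, Gaussian concentration also gives (see \cite{Vit})
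\begin{equation}\label{vit}
\cP_{mX}(\II_A)\le\exp\big(m\,\E{\textstyle\sup_AX}\big).
\end{equation}

(d) The function $\lambda=-\Psi'/\Psi$ satisfies $0<\lambda'<1$, and $x\le\lambda(x)\le x+1/x$ for $x>0$. In particular, if $b\ge m$ and $f=m(b-m)$, then $\Psi(b)\le\Psi(m)e^{-f}$. Also $\II_{\{X>b\}}\le e^{m(X-b)}$. So the points with $f\ge L$ contribute at most
\begin{equation}\label{chern}
e^{-m^2/2-L}\,\cP_{mX}(1)
\end{equation}
to each of $p(X,b)$ and $\cP_{mX}(\Psi(b))$.

In the next four lemmas $d=d_W$ is $D$-doubling and $K\ge1$.

\begin{lem}\label{three}
Let $A_i\subset B(t_i,K)$ for $i=1,2,3$, and let $R=\max_{i,j}d(t_i,t_j)$. If $W(t_1)=0$ and $\xi=\max_{A_1\cup A_2\cup A_3}|W|$, then
\[
\E{(1+\xi)^4(e_{A_1}e_{A_2}e_{A_3})^{1/3}}\le Ce^{-R^2/20}.
\]
Consequently, whether or not $W(t_1)=0$,
\begin{equation}\label{pair}
\E{e_{A_1}}\le C,\qquad\E{\min(e_{A_1},e_{A_2})}\le Ce^{-d^2(t_1,t_2)/20}.
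\end{equation}
\end{lem}

\begin{proof}
Let $\zeta=\sum_i\max_{A_i}|W-W(t_i)|$, and let $\overline W$ and $\overline v$ be the averages of the $W(t_i)$ and of the $v_{t_i}$. For $s\in A_i$ we have $|v_s-v_{t_i}|\le K(2R+K)$. Hence the random variable in question is at most
\[
Ce^{CR}\,e^{\overline W-\overline v/2}\Big(1+\sum_i|W(t_i)|\Big)^4e^{5\zeta}.
\]
Here $\E{e^{\overline W-\overline v/2}}=\exp(-\frac1{18}\sum_{i<j}d^2(t_i,t_j))\le e^{-R^2/18}$. Under the measure with density proportional to $e^{\overline W}$, the field is shifted by $\operatorname{Cov}(W(\cdot),\overline W)$. Since $\Var\overline W\le R^2$, this changes $\zeta$ by at most $3KR$ and each $W(t_i)$ by at most $R^2$. By (c), the product of the last two factors then has expectation at most $Ce^{CR}$. This proves the first claim. For \eqref{pair} use (a) and $\min(x,y)\le x^{2/3}y^{1/3}$.
\end{proof}

A \emph{system of cells} for $w$ is a partition $I_1,I_2,\dots$ of $E$, with centers $t_j\in I_j$, such that
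\[
I_j\subset B(t_j,K),\qquad d(t_j,t_k)\ge1/K\ \ (j\ne k),\qquad w\le w_j:=w(t_j)\ \text{ on }I_j\cup I_{j+1}\cup\cdots.
\]
One with $K=1$ is obtained greedily: let $t_j$ maximize $w$ among the remaining points, and let $I_j$ consist of the remaining points of $B(t_j,1)$. A ball of radius $R$ contains at most $C(1+R)^D$ centers. We write
\[
\Delta_W(A,U)=\E{(Y_A-Y_U)_+}=\cP_W(w\II_{A\cup U})-\cP_W(w\II_U).
\]

\begin{lem}\label{cells}
For a system of cells the following hold.

i) $\cP_W(w)\le C\sum_jw_j$, and $\cP_W(w')\ge c\sum_jw'(t_j)$ for every weight $w'$.

ii) Suppose that $U_j\subset\bigcup_{k>j}I_k$ contains every $I_k$ with $k>j$ and $d(t_j,t_k)\le R$. Then
\[
0\le\sum_j\Delta_W(I_j,U_j)-\cP_W(w)\le Ce^{-R^2/40}\sum_jw_j .
\]
\end{lem}

\begin{proof}
The upper bound in i) follows from \eqref{pair}. For the lower bound let $Z_j=w'(t_j)e_{t_j}$. Then $\sum Z_j\le(\max Z_j)^{1/2}\sum Z_j^{1/2}$, and the Cauchy--Schwarz inequality gives
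\begin{equation}\label{second}
\Big(\sum_jw'(t_j)\Big)^2\le\cP_W(w')\sum_{j,k}\sqrt{w'(t_j)w'(t_k)}\,e^{-d^2(t_j,t_k)/8}.
\end{equation}
By the doubling property the double sum is at most $C\sum_jw'(t_j)$.

If $U_j=\bigcup_{k>j}I_k$, the sum in ii) telescopes to $\cP_W(w)$. Removing points of $I_k$ from $U_j$ increases the $j$th term by at most $\E{\min(Y_{I_j},Y_{I_k})}\le Cw_je^{-d^2(t_j,t_k)/20}$. It remains to sum over $k$ with $d(t_j,t_k)>R$.
\end{proof}

\begin{lem}\label{stab}
Let $E$ be the disjoint union of $A$ and $U$, where $o\in A\subset B(o,1)$, and let $w\le w_0$ on $E$. Let $W'$ be a centered Gaussian field whose metric $d'=d_{W'}$ satisfies $K^{-1}d\le d'\le Kd$ and
\[
|d'^2(s,t)-d^2(s,t)|\le\ve\,d^2(s,t)\,e^{d(o,s)+d(o,t)},\qquad s,t\in E .
\]
Then $|\Delta_{W'}(A,U)-\Delta_W(A,U)|\le C\ve w_0$.
\end{lem}

\begin{proof}
By (a) we may take $W,W'$ independent with $W(o)=W'(o)=0$. We use the notation of (b). The metric $d_h$ of $W^h$ satisfies $K^{-1}d\le d_h\le Kd$. Put $I_0=A$ and $t_0=o$, and split $U$ into sets $I_k\subset B(t_k,1)$, $k\ge1$, with centers at mutual distances at least $1$. By \eqref{interp},
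\begin{equation}\label{der}
\Big|\frac d{dh}\E{F_E-F_U}\Big|\le\beta\sum_{k,l\ge0}\ \sum_{s\in I_k,t\in I_l}|d'^2-d^2|(s,t)\ \E{|Q^E_{st}-Q^U_{st}|}.
\end{equation}
Fix $k,l$ and set
\[
V=I_k\cup I_l,\qquad R=\max(d(o,t_k),d(o,t_l)),\qquad\Theta=(F_{I_0}F_{I_k}F_{I_l})^{1/3}.
\]
We claim that for $s\in I_k$ and $t\in I_l$
\begin{equation}\label{claim}
|Q^E_{st}-Q^U_{st}|\le2\Theta\mu_s^V\mu_t^V+2^{1-\beta}F_E .
\end{equation}
Since $Q^S_{st}$ decreases as $S\supset\{s,t\}$ grows, the left side is at most $Q^V_{st}=F_V\mu^V_s\mu_t^V$. If $F_{I_0},F_{I_k},F_{I_l}$ are all at least $F_V/2$, then $F_V\le2\Theta$ and \eqref{claim} follows. If $F_{I_k}$ or $F_{I_l}$ is below $F_V/2$, then $Q^V_{st}\le2^{-\beta}F_E$. In the remaining case $k,l\ge1$ and $F_{I_0}<F_V/2\le F_U/2$. Then
\[
1\ge Q^E_{st}/Q^U_{st}=\big(1+(F_{I_0}/F_U)^\beta\big)^{1/\beta-2}\ge1-2^{1-\beta},
\]
and $Q^U_{st}\le F_E$. This proves \eqref{claim}.

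Next we integrate by parts. Write $\mu=\mu^V$, and let $c_{st}$ be the covariance of $W^h$. Differentiation in the variable $W^h(t)$ gives $\partial_t\mu_s=\beta\mu_s(\II_{\{s=t\}}-\mu_t)$ and $\partial_t\Theta=\Theta\nu_t$, where $\nu=\frac13(\mu^{I_0}+\mu^{I_k}+\mu^{I_l})$ is a probability vector on $I_0\cup V$. Hence
\[
\E{\Theta\sum_{s}\mu_sW^h(s)}=\frac\beta2\,\E{\Theta\sum_{s,t}d_h^2(s,t)\mu_s\mu_t}+\E{\Theta\sum_{s,t}c_{st}\mu_s\nu_t}.
\]
On $I_0\cup V$ we have $|c_{st}|\le K^2(R+1)^2$. Moreover $\Theta\le|E|^{1/\beta}w_0(e_{I_0}e_{I_k}e_{I_l})^{1/3}$. Lemma \ref{three}, applied to $W^h$, now yields
\[
\beta\,\E{\Theta\sum_{s,t\in V}d_h^2(s,t)\mu_s\mu_t}\le C|E|^{1/\beta}w_0\,e^{-cR^2}.
\]
On $V\times V$ we have $|d'^2-d^2|\le C\ve e^{2R}d_h^2$. The number of pairs $(k,l)$ with $R\le x$ is at most $C(1+x)^{2D}$. So the right side of \eqref{der} is at most $C\ve|E|^{1/\beta}w_0+O(\beta2^{-\beta})$, uniformly in $h$, where the last constant may depend on everything except $\beta$ and $h$. Integrate over $h\in[0,1]$ and let $\beta\to\infty$.
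\end{proof}

\begin{lem}\label{shift}
If $\pi:E\to E$ satisfies $d(t,\pi t)\le\delta\le1$ for all $t$, then $\cP_W(w)\ge(1-C\sqrt\delta)\cP_W(w\circ\pi)$. Here $E$ may be infinite, provided that $\cP_W(w\circ\pi)<\infty$.
\end{lem}

\begin{proof}
Restrict $w'=w\circ\pi$ to a finite set, and take greedy cells for it. Then
\[
\cP_W(w')-\cP_W(w)\le\sum_jw'_j\,\E{\max_{t\in I_j}|e_t-e_{\pi t}|}.
\]
In the $j$th term we may assume $W(t_j)=0$, by (a). Then $|e_t-e_{\pi t}|\le e^\xi(|W(t)-W(\pi t)|+2\delta)$, where $\xi$ is the maximum of $|W|$ over $I_j\cup\pi(I_j)$. Cover $I_j$ by at most $(2/\delta)^D$ balls of radius $\delta$, and apply (c) to the doubled balls. It follows that $\max_{I_j}|W(t)-W(\pi t)|$ has $L^2$ norm at most $C\delta\sqrt{\log(2/\delta)}\le C\sqrt\delta$. The Cauchy--Schwarz inequality and Lemma \ref{cells} i) finish the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
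We drop the index $u$ and write $X=\oX_u$ and $w=\Psi(b)$. Both $p$ and $\cP_{mX}(w)$ are finite and at least $\Psi(m)$. Pass to a finite subset, and lower $b$ to $m$ at a point where it is nearly minimal. This can be done with arbitrarily small relative changes in both quantities. So assume that $E$ is finite and $\min b=m$.

Let $M=\max_t(X(t)-b(t)+m)$, so that $p=\pk{M>m}$. By (b), $\E{e^{\theta M}}\le\kappa e^{\theta^2/2}$ for $0\le\theta\le m$. Hence
\begin{equation}\label{cher2}
\pk{M>x}\le\kappa e^{\theta^2/2-\theta x},\qquad0\le\theta\le m .
\end{equation}
Ehrhard's inequality \cite{Ehr} implies that $x\mapsto\Phi^{-1}(\pk{M\le x})$ is concave, because $M$ is a convex function of a Gaussian vector. So $\pk{M>x}=\Psi(x-\delta(x))$ with $\delta$ convex on $(0,\infty)$. Since $\Psi(x)\le\pk{M>x}\le|E|\Psi(x)$, the function $\delta$ is nonnegative and tends to $0$ at infinity. It is therefore nonincreasing. By \eqref{cher2}, $\Psi(m/2-\delta(m/2))\le\kappa e^{-m^2/8}$, so {\bf B1} forces $\delta_0:=\delta(m/2)\to0$. For $x\ge3m/4$, convexity gives $\delta(x)\le\delta_0$ and $|\delta'(x)|\le4\delta_0/m$.

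Let $G(x)=\pk{M>x}/\Psi(x)\ge1$. By (d), almost everywhere on $[3m/4,2m]$,
\[
|(\log G)'|=|\lambda(x)-\lambda(x-\delta)(1-\delta')|\le\delta+\lambda(x)|\delta'|\le13\delta_0 .
\]
For $x\ge2m$ we have $G(x)\le e^{\delta_0\lambda(x)}\le e^{3\delta_0(x-m)}$. Thus $G(x)/G(m)\le e^{13\delta_0|x-m|}$ for all $x\ge3m/4$, and $G(x)/G(m)\to1$ uniformly for bounded $x-m$. Now
\[
e^{-m^2/2}\E{e^{mM}}=\int_\R k(x)G(x)\,dx,\qquad k(x)=me^{mx-m^2/2}\Psi(x).
\]
Here $k$ is the density of $m+N-\mathcal E/m$, where $N$ is standard normal and $\mathcal E$ is an independent unit exponential variable. By dominated convergence, the integral over $x\ge3m/4$ is $(1+o(1))G(m)$. By \eqref{cher2} with $\theta=3m/4$, the rest is at most $4\kappa e^{-m^2/32}\to0$. Therefore
\[
p=\Psi(m)G(m)\sim\cP_{mX}(\widetilde w),\qquad\widetilde w=\Psi(m)e^{-m(b-m)}.
\]
Finally, fix $\eta>0$. By (d), $w\le\widetilde w$ everywhere, and $w\ge e^{-\eta(\eta+1)}\widetilde w$ where $b\le m+\eta$. The other points contribute at most $\Psi(m)e^{-m\eta}\kappa=o(\Psi(m))$ to $\cP_{mX}(\widetilde w)$. Letting $\eta\to0$ gives $\cP_{mX}(\widetilde w)\sim\cP_{mX}(w)$.
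\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
Write $d=md_X$, and take greedy cells for $d$ and $w$.

ii) For each field, $\cP(w)$ is the sum of the terms $\Delta(I_j,\bigcup_{k>j}I_k)$. Lemma \ref{stab} applies to the $j$th term with $o=t_j$, $w_0=w_j$ and $\ve=\omega(m)$. Sum over $j$ and use Lemma \ref{cells} i).

i) Since $d\le2m$, there are at most $Cm^D$ cells, and $\cP_{mX}(1)\le Cm^D$. The points with $f>(D+1)\log m$ thus contribute at most $C\Psi(m)$ to $\cP_{mX}((1+f)w)$. As $\cP_{mX}(w)\ge\Psi(m)$, the second inequality in \eqref{rate} follows. For the first, it suffices to prove that for finite $E$ and every $b\ge m$
\begin{equation}\label{fin}
|p(X,b)-\cP_{mX}(w)|\le Cm^{-2}\big(\cP_{mX}((1+f)w)+\Psi(m)\big).
\end{equation}
By \eqref{chern} we may assume that $f\le\sqrt m$.

\underline{Step 1: localization.} Let $U_j$ be the union of the cells $I_k$ with $k>j$ and $d(t_j,t_k)\le m^{1/4}$. Let $\mathcal A(S)$ be the event that $X>b$ somewhere on $S$. On $\mathcal A(S)$ we have $e_S\ge e^{m^2/2}$, where $e$ is formed from $mX$. So \eqref{pair} gives
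\[
\pk{\mathcal A(I_j)\cap\mathcal A(I_k)}\le Ce^{-m^2/2-d^2(t_j,t_k)/20}.
\]
Since $p(X,b)=\sum_j\pk{\mathcal A(I_j)\setminus\mathcal A(\bigcup_{k>j}I_k)}$, it follows that
\[
p(X,b)=\sum_j\pk{\mathcal A(I_j)\setminus\mathcal A(U_j)}+O(m^{-2}\Psi(m)).
\]
By Lemma \ref{cells} ii), also $\cP_{mX}(w)=\sum_j\Delta_{mX}(I_j,U_j)+O(m^{-2}\Psi(m))$. In view of Lemma \ref{cells} i) with $w'=(1+f)w$, it remains to show that
\begin{equation}\label{term}
\big|\pk{\mathcal A(I_j)\setminus\mathcal A(U_j)}-\Delta_{mX}(I_j,U_j)\big|\le Cm^{-2}(1+f(t_j))w_j .
\end{equation}

\underline{Step 2: regression.} Fix $j$, and write $o=t_j$, $I=I_j$, $U=U_j$ and $S=I\cup U$. For $s\in S$ let
\[
d_s=d(o,s)\le m^{1/4}+1,\qquad r_s=1-\frac{d_s^2}{2m^2}\geq\frac12,\qquad Z(s)=m(X(s)-r_sX(o)).
\]
The field $Z$ is independent of $X(o)$ and vanishes at $o$. Its variance is $v_s=m^2(1-r_s^2)\le d_s^2$, and
\[
0\le d^2(s,t)-d_Z^2(s,t)=m^2(r_s-r_t)^2\le d^2(s,t)\frac{(d_s+d_t)^2}{4m^2}.
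\]
For large $m$ we thus have $d/2\le d_Z\le d$, and Lemma \ref{stab} gives $|\Delta_Z(I,U)-\Delta_{mX}(I,U)|\le Cm^{-2}w_j$. From now on $e$ and $Y$ are formed from $Z$.

We have $X(s)>b(s)$ exactly when $X(o)>y_s:=(b(s)-Z(s)/m)/r_s$. Conditioning on $Z$ gives
\[
\pk{\mathcal A(I)\setminus\mathcal A(U)}=\E{(\widetilde Y_I-\widetilde Y_U)_+},\qquad\widetilde Y_s=\Psi(y_s),
\]
where $\widetilde Y_I$ and $\widetilde Y_U$ again denote maxima. So \eqref{term} follows once we show that
\[
\Gamma:=|(\widetilde Y_I-\widetilde Y_U)_+-(Y_I-Y_U)_+|\quad\text{satisfies}\quad\E\Gamma\le Cm^{-2}(1+f(o))w_j .
\]

\underline{Step 3: pathwise comparison.} Let $\Omega=\{\max_S|Z|\le m^{1/3}\}$. By (c), $\pk{\Omega^c}\le Ce^{-cm^{1/6}}$. With $\xi=\max_I|Z|$ we have $y_s\ge b(o)-2\xi/m$ on $I$, and $\lambda(b(o))\le2m$. Hence $\Gamma\le\max(\widetilde Y_I,Y_I)\le w_je^{4\xi}$. By (c) and the Cauchy--Schwarz inequality, $\E{\Gamma\II_{\Omega^c}}\le Cm^{-2}w_j$.

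On $\Omega$ we have $|y_s-b(s)|\le C(d_s^2+|Z(s)|)/m\le1$. By (d),
\begin{align*}
\log\frac{\Psi(y_s)}{\Psi(b(s))}&=\frac{b(s)^2-y_s^2}2+O\Big(\frac{d_s^2+|Z(s)|}{m^2}\Big),\\
\frac{b(s)^2-y_s^2}2&=\frac1{r_s^2}\Big(\frac{b(s)}mZ(s)-\frac{b(s)^2}{m^2}\frac{v_s}2-\frac{Z(s)^2}{2m^2}\Big).
\end{align*}
Here $b(s)/m=1+f(s)/m^2$ and $r_s^{-2}=1+O(d_s^2/m^2)$. Therefore
\[
\ve_s:=|\log(\widetilde Y_s/Y_s)|\le Cm^{-2}(1+f(s))(1+d_s+|Z(s)|)^4 .
\]
The right side is $O(m^{-1/6})$, so $\ve_s\le1$. Using $(x-y)_+=x-\min(x,y)$, we get on $\Omega$
\[
\Gamma\le|\widetilde Y_I-Y_I|+|\min(Y_I,\widetilde Y_U)-\min(Y_I,Y_U)|\le4\max_{s\in S}\ve_s\min(Y_I,Y_s)\le4\max_{s\in S}\ve_sY_I^{2/3}Y_s^{1/3}.
\]
For $s\in S$ we have $f(s)\ge f(o)$ and $w(s)\le w_je^{-(f(s)-f(o))}$. Hence $(1+f(s))w(s)^{1/3}\le C(1+f(o))w_j^{1/3}$. Bound the last maximum by a sum over the cells $I_k\subset S$, and apply Lemma \ref{three} to $Z$ and the sets $I,I,I_k$. This gives
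\[
\E{\Gamma\II_\Omega}\le Cm^{-2}(1+f(o))w_j\sum_k(1+d(o,t_k))^4e^{-d^2(o,t_k)/80}\le Cm^{-2}(1+f(o))w_j ,
\]
which completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T3}]
Write $W=m_u\oX_u$ and $W'=W_u$, with metrics $d$ and $d'$. By Theorem \ref{T2} i), it suffices to prove that $\cP_{W'}(w)/\cP_W(w)\to1$ uniformly over all weights $w\not\equiv0$ with finite support. Fix $\delta\in(0,1/2)$ and $R>2$. Below, $u$ is large in terms of $\delta$ and $R$, but not of $w$.

Run the greedy construction for $d$ with radius $\delta$. Let $E'$ be the set of centers, and let $\pi$ send each point to its center. Then $w\le(w\II_{E'})\circ\pi$ and $d(t,\pi t)\le\delta$. By \eqref{tangent}, $d'(t,\pi t)\le2\delta$. By Lemma \ref{shift}, restricting $w$ to $E'$ changes each functional by a factor $1+O(\sqrt\delta)$.

Now take greedy cells of radius $1$ in $E'$ for $d$. Let $U_j$ be the union of the cells $I_k$ with $k>j$ and $d(t_j,t_k)\le R$. By \eqref{tangent}, these cells also form a system for $d'$ with $K=2$, and $U_j$ meets the condition of Lemma \ref{cells} ii) for $d'$ with $R/2$ in place of $R$. Both functionals therefore equal the corresponding sums $\sum_j\Delta(I_j,U_j)$, up to $Ce^{-cR^2}\sum_jw_j$.

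Distinct points of $I_j\cup U_j$ are at $d$-distance between $\delta$ and $2R+2$. So $d'/d\to1$ uniformly on these sets, and by Lemma \ref{stab} the two sums differ by $o(1)\sum_jw_j$. Since $\sum_jw_j\le C\cP_W(w)$, the claim follows on letting $u\to\infty$, then $R\to\infty$, then $\delta\to0$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor}]
We apply Theorem \ref{T3} with $W_u(t)=\sqrt2B_\alpha(t/q_u)$, whose metric is doubling. Let $\rho_*(x)=\rho(\min(x,\delta_0))$ with $\delta_0$ small. By {\bf B2}, for large $u$ the ratio $d_{\oX_u}(s,t)/\rho_*(|t-s|)$ is bounded away from $0$ and $\infty$. Potter's bounds \cite[Theorem 1.5.6]{BGT} give
\begin{equation}\label{potter}
\rho_*(x)/\rho_*(y)\le C(x/y)^{\alpha/4},\qquad0<x\le y\le2T\sqrt n .
\end{equation}
Consider an $\ve$-separated set in a $d_{\oX_u}$-ball of radius $\eta$. By \eqref{potter}, the ratio of its largest to its smallest Euclidean distance is at most $C(\eta/\ve)^{4/\alpha}$. So it has at most $C(\eta/\ve)^{4n/\alpha}$ points, and the metrics are uniformly doubling.

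If $\min(d_u,d_u')(s,t)\le R$, then \eqref{potter} gives $|t-s|\le C_Rq_u$. By {\bf B2} and the uniform convergence theorem \cite[Theorem 1.5.2]{BGT}, $2m_u^2(1-r_u(s,t))-2|t-s|^\alpha q_u^{-\alpha}\to0$ uniformly in this range. This is \eqref{tangent}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T4}]
Suppose that $d_X$ is doubling and $X'$ is locally equivalent to $X$. Both metrics are bounded by $2$, so they are bi-Lipschitz equivalent, and $\omega(m)\to0$ for $W=X'$. Apply Theorem \ref{T2} i) to both fields, and then Theorem \ref{T2} ii).

Now suppose that $d_X$ is not doubling. Then there are sets $S_n$ of $N_n\to\infty$ points that lie in a ball of radius $\eta_n$ and are $\eta_n/2$-separated. Total boundedness forces $\eta_n\to0$. After discarding points we may assume that $N_n\le1/\eta_n$. Put $L_n=\log N_n$, $\ve_n=L_n^{-1/2}$ and $\ell_n(\theta)=\cP_{\theta X}(\II_{S_n})$, which increases with $\theta$. By \eqref{vit} and \eqref{second}, respectively,
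\[
\ell_n(1/\eta_n)\le e^{\sqrt{2L_n}},\qquad\ell_n(8\sqrt{L_n}/\eta_n)\ge N_n/2 .
\]
The second argument is reached from the first by $O(\sqrt{L_n}\log L_n)=o(L_n)$ divisions by $1-\ve_n$. So for large $n$ there is $m_n\ge1/\eta_n$ with
\begin{equation}\label{jump}
\ell_n((1-\ve_n)m_n)\le\tfrac12\ell_n(m_n).
\end{equation}
Pass to a subsequence along which \eqref{jump} holds and $\ve_n\le2^{-n-3}$. Choose integers $k_n\ge32/\eta_n^2$. With $r$ the correlation of $X$, define $r'$ by
\[
1-r'=\frac{1-r}2+\sum_{n\ge1}2^{-n-1}\,\frac{1-r^{k_n}}{k_n}.
\]
Then $r'$ is a convex combination of $1$ and powers of $r$, so it is the correlation of a Gaussian field $X'$. We have $0\le(1-r^k)/k\le1-r$, and $(1-r^k)/k\sim1-r$ as $r\to1$. Hence $X'$ is locally equivalent to $X$.

For distinct points of $S_n$ we have $(1-r^{k_n})/k_n\le\eta_n^2/16\le(1-r)/2$. So on $S_n$
\[
1-r'\le(1-2^{-n-2})(1-r)\le(1-\ve_n)^2(1-r).
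\]
Let $b_n=m_n$ on $S_n$ and $b_n=\infty$ elsewhere. Since $N_n\le m_n$, Theorem \ref{T1} applies to both fields restricted to $S_n$. Together with (b) and \eqref{jump}, it gives $\limsup_np(X',b_n)/p(X,b_n)\le1/2$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{P1}]
By (a), $\cP$ is translation invariant. Let $w_u^L(t)=\sup_{|s-t|<L/2}w_u(s)$, which is lower semicontinuous. Since $w_u(t)\le L^{-1}\int w_u^L(x)\II_{\{|t-x|<L/2\}}dx$, sublinearity gives
\[
\cP(w_u)\le L^{-1}\cH_\alpha[0,L]\,J_u(L).
\]
Conversely, let $h\ge0$ be bounded, measurable and supported in $[-a,a]$. Then $\int_{-L}^Lh(t-x)dx=\int h$ for $|t|\le L-a$. Hence $\cH_\alpha[0,2L-2a]\int h\le2L\,\cP(h)$, and $L\to\infty$ gives $\cP(h)\ge\cH_\alpha\int h$. Choose $\pi$ with $|\pi t-t|<\delta/2$ and $w_u\circ\pi\ge(1-\delta)w_u^\delta$. For small $\delta$, Lemma \ref{shift} gives
\[
\cP(w_u)\ge(1-C\delta^{\alpha/4})\cP(w_u^\delta)\ge(1-C\delta^{\alpha/4})\cH_\alpha J_u(\delta).
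\]
Let $u\to\infty$, then $L\to\infty$ and $\delta\to0$, and use Corollary \ref{cor}.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{P2}]
On $[0,T]$ the metric $d_X$ is bi-Lipschitz equivalent to that of $W=\sqrt2B_\alpha$, and $\omega(u)\le C\sup_{t>0}t^\gamma e^{-cut^{\alpha/2}}=O(u^{-2\gamma/\alpha})$. Write $H(S)=\cH_\alpha[0,S]$. By Theorem \ref{T2} and self-similarity, the probability equals
\[
H(Tu^{2/\alpha})\Psi(u)\big(1+O(u^{-2}+u^{-2\gamma/\alpha})\big).
\]
Form $e$ from $W$. Summing \eqref{pair} over pairs of unit intervals gives
\begin{equation}\label{gap}
\E{\min(e_{(-\infty,y]},e_{[y+x,\infty)})}\le Ce^{-cx^\alpha},\qquad x\ge0,\ y\in\R .
\end{equation}
In particular $c_\alpha<\infty$, and $c_\alpha\ge e_0=1$. Moreover,
\[
2H(S)-H(2S)=\E{\min(e_{[-S,0]},e_{[0,S]})}=c_\alpha+O(e^{-cS^\alpha}).
\]
So $(H(S)-c_\alpha)/S$ changes by $O(e^{-cS^\alpha}/S)$ when $S$ is doubled. Its limit is $\cH_\alpha$. Summing over successive doublings gives $H(S)=\cH_\alpha S+c_\alpha+O(e^{-cS^\alpha})$, and the claim follows.
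\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{P3}]
The event $\{\tau_u<q_ux\}$ is a crossing of the boundary that equals $b_u$ before $q_ux$ and $\infty$ from then on. Apply \eqref{fin} to this boundary with $m=m_u$. By \eqref{rate}, the error is $o(p(u))$ uniformly in $x$. The comparison in the proof of Theorem \ref{T3} is uniform in the weight. Hence $\pk{\tau_u<q_ux}=\cP(w_u\II_{(-\infty,x)})+o(p(u))$ uniformly in $x$. Divide by $p(u)\sim\cP(w_u)$.
\end{proof}

\section{Appendix}

\begin{proof}[\bf Proof of Remark \ref{R1}]
i) By \eqref{vit}, $\kappa_u\le\sum_i\exp(m_u\E{\sup_{A_i}\oX_u})$ for any finite cover $(A_i)$ of $E_u$. In the H\"older case take cubes of side $m_u^{-2/\varsigma}$; each term is then bounded, by Dudley's bound. For a fixed continuous field, take a fixed cover so fine that all the expected suprema are at most a given $\ve>0$.

ii) Let $N,N_1,N_2,\dots$ be independent standard normal variables, and let $\ve=(2\log n)^{-1/2}$. Take $X(i)=\sqrt{1-\ve^2}N+\ve N_i$ for $i\le n$, and $b\equiv u$. As $n\to\infty$, $\ve\max_iN_i\to1$, with convergence of all exponential moments. So $p(X,b)\to\Psi(u-1)$ and $\cP_{uX}(1)\to e^u$. If $n=n(u)$ grows fast enough, then $\log\kappa_u\sim u$, while $p(u)/(\Psi(u)\kappa_u)\to e^{-1/2}$.
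\end{proof}

\begin{proof}[\bf Proof of Remark \ref{R2}]
Let $X(t)=N_1\cos t+N_2\sin t$ on $[0,2\pi]$. Then $\pk{\sup X>v}=e^{-v^2/2}$, and so $\cP_{mX}(1)=\sqrt{2\pi}\,m+O(e^{-m^2/2})$. Also
\[
\sqrt{2\pi}\,v\Psi(v)=e^{-v^2/2}(1-v^{-2}+O(v^{-4})).
\]
For $b\equiv m$ this gives $p(X,b)/\cP_{mX}(w)-1\sim m^{-2}$.

Now add one point that carries an independent standard normal variable. Let $b=m$ at this point and $b=v:=\sqrt{m^2+2\log m}$ on $[0,2\pi]$. By \eqref{pair}, up to relative errors $O(e^{-cm^2})$,
\[
p(X,b)=\Psi(m)+e^{-v^2/2},\qquad\cP_{mX}(w)=\Psi(m)+\sqrt{2\pi}\,m\Psi(v).
\]
Since $e^{-v^2/2}\sim\sqrt{2\pi}\Psi(m)$ and $1-m/v\sim m^{-2}\log m$, we obtain
\[
\frac{p(X,b)}{\cP_{mX}(w)}-1\sim\frac{\sqrt{2\pi}}{1+\sqrt{2\pi}}\,\frac{\log m}{m^2}.\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Example \ref{E1}]
Here $m_u=u$ and $q_u=u^{-2/\alpha}$. Fix $x,L>0$, and consider the window of length $Lq_u$ around $t=xu^{-2/\beta}$. On it $u^2t^\beta\to x^\beta$. The phase $t^{-k}$ varies by an amount of order $u^{2(k+1)/\beta-2/\alpha}\to\infty$, so the sine attains $-1$. Hence the supremum of $\Psi(u/\sigma)/\Psi(u)$ over the window tends to $e^{-x^\beta}$. For large $u$ and all $x\in\R$, it is at most $e^{-(x-1)_+^\beta}\II_{\{x>-1\}}$. By dominated convergence,
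\[
J_u(L)\sim\Gamma(1+1/\beta)u^{2/\alpha-2/\beta}\Psi(u),
\]
and Proposition \ref{P1} applies. In $\int_0^1\Psi(u/\sigma(t))dt$ the same substitution averages $e^{-x^\beta(2+\sin y)}$ over the phase $y$, which produces the stated factor.
\end{proof}

\begin{proof}[\bf Proof of Example \ref{E2}]
By Corollary \ref{cor}, the probability is asymptotic to $\Psi(u)H(u^{2/\alpha})$, where now $H(S)=\cP(\II_{S\mathcal C})$. The set $3S\mathcal C$ consists of two translates of $S\mathcal C$ at distance $S$. So \eqref{gap} gives $0\le2H(S)-H(3S)\le Ce^{-cS^\alpha}$. Hence $\Pi(S)=\lim_{k\to\infty}(3^kS)^{-\theta}H(3^kS)$ exists, $\Pi(3S)=\Pi(S)$, and $S^{-\theta}H(S)-\Pi(S)\to0$ as $S\to\infty$. For $S\ge1$, a maximal $1$-separated subset of $S\mathcal C$ has between $cS^\theta$ and $CS^\theta$ points. Lemma \ref{cells} i) therefore bounds $\Pi$ away from $0$ and $\infty$.
\end{proof}

\end{document}
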